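\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{xcolor}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newcommand\Defn[1]{\textbf{\color{blue}#1}}
\newcommand\R{\mathbb{R}}
\newcommand\rkN{\mathrm{rk}_+}
\renewcommand\emptyset{\varnothing}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The extension complexity of hypersimplices, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The $(n,k)$-hypersimplex is the slice of the cube $[0,1]^n$ at coordinate
    sum $k$. Grande, Padrol, and Sanyal showed, with the help of a SAT solver,
    that for $2 \le k \le n-2$ its extension complexity is $\min\{2n,3n-6\}$.
    We give a short proof that needs no computer. It is a single induction on
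    $n$, starting at the triangle, and the only result it quotes is
    Yannakakis' factorization theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Hypersimplices and their extensions}

An \Defn{extension} of a polytope $P$ is a polytope that has $P$ as a linear
image. The least number of facets of an extension is the \Defn{extension
complexity} $\rkN(P)$. It measures how many inequalities are needed to
optimize over $P$ when auxiliary variables are allowed. Its exact value is
known for few families, and one of them is formed by the \Defn{hypersimplices}
\begin{equation}\label{eqn:hyper}
    \Delta_{n,k} \ = \ \{ x \in [0,1]^n : x_1 + \cdots + x_n = k \},
    \qquad 0 < k < n.
\end{equation}
The vertices of $\Delta_{n,k}$ are the $0/1$-vectors with exactly $k$ ones, and
the substitution $x_i \mapsto 1-x_i$ identifies $\Delta_{n,k}$ with
$\Delta_{n,n-k}$. For $k=1$ and $k=n-1$ one gets simplices. The other cases
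were settled by Grande, Padrol, and Sanyal~\cite[Theorem~1.1]{GPS}.

\begin{thm}\label{thm:main}
    If $2 \le k \le n-2$, then
    \[
        \rkN(\Delta_{n,k}) \ = \ \min\{2n,\,3n-6\}.
    \]
    That is, the extension complexity is $6$ for $n=4$, it is $9$ for $n=5$,
    and it is $2n$ for $n \ge 6$.
\end{thm}

The purpose of this note is to give a short and elementary proof of this
theorem.

\subsection{Small hypersimplices and computers}

The proof in~\cite{GPS} has two parts. A geometric induction reduces the cases
$n>6$ to $\Delta_{6,2}$ and $\Delta_{6,3}$. For these two, a SAT solver
certifies that the rectangle covering bound (see~\cite{FKPT}) equals $12$; the
formula for $\Delta_{6,3}$ has $1320$ variables and $55566$ clauses. The lower
bound for $\Delta_{5,2}$ is also found by machine, and goes back to Oelze,
Vandaele, and Weltge~\cite{OVW}. We know of no earlier proof that avoids these
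computations. For recent uses of SAT solvers on other polytopes,
see~\cite{EKS}.

The induction in~\cite{GPS} gains two inequalities in each step. It therefore
propagates the value $2n$, but cannot climb from $6$ to $9$ to $12$. Our
induction gains \emph{three}, unless the extension is so restricted that its
size can be counted directly. In this way the small hypersimplices are covered
by the same argument as the large ones.

We take three ideas from~\cite{GPS}, and prove each of them in the form in
which we need it. Lemma~\ref{lem:facet} is an algebraic version of the argument
for \cite[Lemma~2.1]{GPS}. The rank argument in Section~\ref{sec:n2} extends
the one for \cite[Proposition~2.6]{GPS}, which corresponds to the situation in
which each $x_i$ has a single generator below it. The extension of
$\Delta_{5,2}$ in Section~\ref{sec:52} is the one from
\cite[Proposition~3.3]{GPS}, written out explicitly. The new ingredient is
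Proposition~\ref{prop:two}.

\subsection{Structure of the paper}

Section~\ref{sec:gen} translates the problem into one about nonnegative
functions and derives the lower bound from Proposition~\ref{prop:two}. That
proposition is proved in Section~\ref{sec:mid} for $3 \le k \le n-3$ and in
Section~\ref{sec:n2} for $k=2$. The upper bounds are in Section~\ref{sec:52}.

\section{Generating sets and the induction}\label{sec:gen}

In this section we set up the induction. Let $P$ be a polytope of positive
dimension that is cut out of its affine hull by affine inequalities
$\ell_1 \ge 0, \dots, \ell_m \ge 0$. Yannakakis' factorization
theorem~\cite{Yan} (see also~\cite[Theorem~2.6]{FKPT}) states that $\rkN(P)$ is
the nonnegative rank of the matrix $(\ell_i(v))_{i,v}$, where $v$ runs over the
vertices of $P$. In other words, it is the least number of nonnegative vectors
whose conic hull contains all rows of this matrix.

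We apply this to~\eqref{eqn:hyper}. The \Defn{slacks} of $\Delta_{n,k}$ are the
$2n$ functions $x_i$ and $1-x_i$ on its vertex set. A \Defn{generating set} is
a finite set $U$ of nonzero nonnegative functions on the vertex set, called
\Defn{generators}, such that every slack is a nonnegative linear combination of
them. Thus $\rkN(\Delta_{n,k})$ is the least size of a generating set.

A generator is \Defn{below} a slack $s$ if it vanishes wherever $s$ does. As
there is no cancellation in a nonnegative combination, every slack is a
nonnegative combination of the generators below it. In particular,
\begin{equation}\label{eqn:cover}
    \text{if $s(v)=1$, then some generator below $s$ is positive at $v$.}
\end{equation}
The generators below a slack are not needed on the facet that it defines.

\begin{lem}\label{lem:facet}
    Let $2 \le k \le n-2$ and let $U$ be a generating set of $\Delta_{n,k}$.
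    If $m$ generators are below $x_i$, then $|U| \ge m + \rkN(\Delta_{n-1,k})$.
    If $m$ generators are below $1-x_i$, then
    $|U| \ge m + \rkN(\Delta_{n-1,k-1})$.
\end{lem}
\begin{proof}
    Restrict all functions to the vertices at which the given slack is zero.
    After deleting the $i$th coordinate, these are the vertices of
    $\Delta_{n-1,k}$ or $\Delta_{n-1,k-1}$, respectively. The $m$ generators
    become zero, so the restrictions of the others generate all $x_j$ and
    $1-x_j$ with $j \neq i$.
\end{proof}

The lemma gives the step we want when $m \ge 3$. The following proposition
handles the opposite situation.

\begin{prop}\label{prop:two}
    Let $U$ be a generating set of $\Delta_{n,k}$.
    \begin{enumerate}
        \item[\rm (i)] If $3 \le k \le n-3$ and at most two generators are
            below each slack, then $|U| \ge 2n$.
        \item[\rm (ii)] If $k=2$, $n \ge 4$, and at most two generators are
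            below each $x_i$, then $|U| \ge \min\{2n,3n-6\}$.
    \end{enumerate}
\end{prop}

\begin{cor}\label{cor:lower}
    If $2 \le k \le n-2$ or $(n,k) = (3,2)$, then
    $\rkN(\Delta_{n,k}) \ge \min\{2n,3n-6\}$.
\end{cor}
\begin{proof}
    We use induction on $n$. The triangle $\Delta_{3,2}$ has extension
    complexity $3$. For $n \ge 4$ we may assume by symmetry that $k=2$ or
    $3 \le k \le n-3$. Let $U$ be a generating set. If
    Proposition~\ref{prop:two} applies, there is nothing left to show.
    Otherwise at least three generators are below some slack, which for $k=2$
    can be taken to be an $x_i$. The induction hypothesis covers the
    corresponding hypersimplex in Lemma~\ref{lem:facet}, and so
    \[
        |U| \ \ge \ 3 + \min\{2n-2,\,3n-9\} \ \ge \ \min\{2n,\,3n-6\}.
        \qedhere
    \]
\end{proof}

\section{Double counting and the hypersimplices with $3 \le k \le n-3$}
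\label{sec:mid}

In this range, any three coordinates take all eight possible values on the
vertices of $\Delta_{n,k}$. This is the only property that we use.

\begin{proof}[Proof of Proposition~\ref{prop:two}{\rm (i)}]
    Let each generator divide a unit of weight equally among the slacks that it
    is below, if there are any. It suffices to show that every slack $s$
    receives weight at least $1$. This is clear if some generator is below $s$
    and below no other slack.

    Otherwise, let $u$ and $u'$ be the generators below $s$, with $u=u'$ if
    there is only one. Choose slacks $t,t' \neq s$ such that $u$ is below $t$
    and $u'$ is below $t'$. By~\eqref{eqn:cover}, no vertex satisfies
    \[
        s = 1, \qquad t = 0, \qquad t' = 0.
    \]
    These conditions prescribe at most three coordinates, so two of them must
    contradict each other. Since $t,t' \neq s$, this means that $t' = 1-t$.

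    It follows that $u \neq u'$, because a nonzero function cannot be below
    both $t$ and $1-t$. Moreover, $t$ and $t'$ were chosen independently and
    yet determine each other, so both choices were unique. Hence each of $u$
    and $u'$ is below exactly two slacks, and $s$ receives
    $\frac12+\frac12$.
\end{proof}

\section{The second hypersimplex and complete graphs}\label{sec:n2}

We identify the vertices of $\Delta_{n,2}$ with the edges of the complete graph
on the nodes $1,\dots,n$. Then $x_i$ is the indicator function of the edges at
$i$, and $1-x_i$ is that of the edges avoiding $i$. For distinct nodes $a,b,c$,
we say that a generator \Defn{separates $ab$ from $c$} if it is positive on
$ab$ and zero on all edges at $c$. Such a generator always exists,
by~\eqref{eqn:cover} applied to $1-x_c$.

\begin{proof}[Proof of Proposition~\ref{prop:two}{\rm (ii)}]
    We first distribute the generators among the nodes. A generator that is
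    below both $x_i$ and $x_j$, with $i \neq j$, is supported on the single
    edge $ij$. Let $M$ be the set of edges that arise in this way. There are
    $n-1 \ge 3$ edges at each node $i$, and by~\eqref{eqn:cover} they are
    covered by the supports of the one or two generators below $x_i$. So if one
    of these is supported on a single edge, then there is a second one, and
    that one is not. In particular, $M$ is a matching.

    Give the generator supported on an edge of $M$ to the larger end of that
    edge, and give every other generator below $x_i$ to $i$. Each node $i$ gets
    a set $U_i$ of one or two generators, and these sets are disjoint. Let $T$
    be the set of remaining generators, let $J = \{ i : |U_i| = 1\}$, and let
    $W$ be the set of nodes that are not the larger end of an edge of $M$.
    Every edge of $M$ has its smaller end in $J$ and its larger end outside
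    $J$. Therefore
    \begin{equation}\label{eqn:count}
        J \subseteq W, \qquad |W| \ \ge \ n - |J|, \qquad
        |U| \ = \ 2n - |J| + |T|.
    \end{equation}
    For distinct nodes $a,b,c \in W$ we have the following.
    \begin{enumerate}
        \item[(a)] Some member of $U_a$ is positive on $ab$.
        \item[(b)] Every generator that separates $ab$ from $c$ lies in $T$, or
            in $U_a$ with $a \notin J$, or in $U_b$ with $b \notin J$.
    \end{enumerate}
    Indeed, (a) follows from~\eqref{eqn:cover}, since $ab \notin M$. For (b),
    note that a member of $U_i$ can be positive on $ab$ only if
    $i \in \{a,b\}$. If $a \in J$, then the only member of $U_a$ is positive on
    $ac$ by (a), so it does not separate $ab$ from $c$. The same goes for $b$.

    \smallskip
    \emph{Case 1: $|J| \ge 3$.} Restrict all functions to the edges with both
    ends in $J$. By (b), the functions $1-x_c$ with $c \in J$ are then
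    combinations of members of $T$. They are also linearly independent: if
    $\sum_{c \in J} \mu_c (1-x_c) = 0$, then
    $\mu_a + \mu_b = \sum_{c \in J} \mu_c$ for all distinct $a,b \in J$, and as
    $|J| \ge 3$, the $\mu_c$ are all equal and hence zero. Thus $|T| \ge |J|$,
    and $|U| \ge 2n$ by~\eqref{eqn:count}.

    \smallskip
    \emph{Case 2: $|J| \le 2$.} Now $|U| \ge 2n-2$, which settles $n=4$. If
    $J = \{a,b\}$ and $c \in W \setminus J$, then by (b) a member of $T$
    separates $ab$ from $c$. For $n=5$ such a node $c$ exists
    by~\eqref{eqn:count}, so $|J| = 2$ implies $T \neq \emptyset$. This gives
    $|U| \ge 9$.

    Finally, let $n \ge 6$, so that $|W| \ge 4$, and suppose that $|U| < 2n$,
    that is, $|T| < |J|$. Either $T$ is empty, or $|J|=2$ and the only member
    of $T$ separates the edge $J$ from every node of $W \setminus J$. In both
    cases,
    \begin{enumerate}
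        \item[(c)] the members of $T$ vanish on all edges with an end in
            $W \setminus J$.
    \end{enumerate}
    Fix $z \in J$ and three more nodes of $W$. At most one of the three is in
    $J$, so (c) applies to the edges between them. Call a node $a$ among the
    three \emph{split} if some member of $U_a$ vanishes on $az$; by (a), a
    split node is not in $J$. For any two nodes $a,b$ among the three, a
    generator separating $ab$ from $z$ lies in $U_a \cup U_b$, so $a$ or $b$ is
    split. Hence we can name the three nodes $a,b,c$ in such a way that both
    $a$ and $b$ are split.

    Since $a$ is split, only one member $u$ of $U_a$ is positive on $az$. By
    (b) and (c), it is $u$ that separates $az$ from $b$ and from $c$. So $u$
    vanishes on $ab$ and on $ac$, and by (a) the other member of $U_a$ is
    positive on $ac$. Thus no member of $U_a$ separates $ab$ from $c$. By
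    symmetry no member of $U_b$ does, and by (c) no member of $T$ does. This is
    a contradiction.
\end{proof}

Case~1 is the only place in the proof of Proposition~\ref{prop:two} where the
values of the generators matter, rather than just their supports. Some such
step is unavoidable, as the rectangle covering number of $\Delta_{n,2}$ is only
$n + O(\log n)$; see~\cite[Proposition~3.4]{GPS}.

\subsection{The $(5,2)$-hypersimplex and the upper bounds}\label{sec:52}

It remains to exhibit generating sets that attain the bound of
Corollary~\ref{cor:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For $n \ge 6$ take the $2n$ slacks themselves, and for $n=4$ take the
    indicator functions of the six vertices. For $n=5$ we may assume that
    $k=2$. Take the indicator functions of the nine edge sets
    \begin{gather*}
        p = \{12\}, \quad p' = \{34\}, \quad q = \{15,25\}, \quad
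        q' = \{35,45\}, \quad r = \{13,14,23,24\},\\
        u_1 = \{13,14,15\}, \quad u_2 = \{23,24,25\}, \quad
        u_3 = \{13,23,35\}, \quad u_4 = \{14,24,45\}.
    \end{gather*}
    They form a generating set, since
    \begin{align*}
        x_1 &= u_1 + p,  & 1-x_1 &= u_2 + p' + q',\\
        x_2 &= u_2 + p,  & 1-x_2 &= u_1 + p' + q',\\
        x_3 &= u_3 + p', & 1-x_3 &= u_4 + p + q,\\
        x_4 &= u_4 + p', & 1-x_4 &= u_3 + p + q,\\
        x_5 &= q + q',   & 1-x_5 &= r + p + p'. \qedhere
    \end{align*}
\end{proof}

\end{document}
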